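\documentclass[reqno]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\PE}{\mathit{PE}}

\begin{document}

\title[Automorphisms of groups of type ${}^2D_\ell$: a short proof]
{Automorphisms of Twisted Chevalley Groups of type ${}^2D_\ell$\\
over Local Rings: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G35}
\keywords{Twisted Chevalley groups, automorphisms, Cayley transform}

\begin{abstract}
Bunina and Makadiya showed that, over a commutative local ring with $1/2$,
the twisted Chevalley groups of type ${}^2D_\ell$, $\ell\geq4$, and their
elementary subgroups have only standard automorphisms. We give a short
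proof of this theorem, for every invariant weight lattice. The Cayley
transform makes the relations satisfied by the images of root elements
linear. A remark on three pairwise orthogonal submodules of a plane then
locates the images of all root subgroups at once.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

This paper contains a new proof of the theorem of Bunina and
Makadiya~\cite{BM:2D} on automorphisms of twisted Chevalley groups of
type ${}^2D_\ell$, $\ell\geq4$, over local rings with $1/2$.

\medskip
\noindent\textbf{Motivation.}
Over fields, the automorphisms of isotropic simple groups are known from
the work of Steinberg~\cite{St:aut} and of Borel and Tits~\cite{BT}.
Over a local ring, these results describe an automorphism only modulo the
radical. The problem is to show that the root subgroups are preserved,
up to conjugation, over the ring itself.

In~\cite{BM:2D} this is done by matrix calculations. Successive changes of
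basis normalize the images of $h_{[\alpha]}(-1)$, $w_{[\alpha]}(1)$ and
$x_{[\alpha]}(1)$. As these changes need not respect the quadratic form,
their product is then symmetrized and corrected to a similitude. A further
calculation finds the images of $x_{[\alpha]}(t)$. Long and short roots
are treated separately, and $\ell=4$ needs its own argument. Our aim is to
replace all of these stages by one argument.

\medskip
\noindent\textbf{Earlier work.}
The paper~\cite{BM:2D} belongs to a series that begins with~\cite{BM:2A}.
Its authors have since passed to arbitrary commutative
rings~\cite{BM:global}, taking the local results as input.
Gvozdevsky~\cite{Gv} describes isomorphisms of isotropic adjoint groups by
scheme-theoretic methods; this applies when the ring is quadratic \'etale
over its fixed subring. The split type $B_\ell$ over local rings was
treated by Bunina~\cite{Bu:B}.

The method of involutions is classical~\cite{Di}, and Pomfret and
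McDonald~\cite{PM} used it over local rings. Our passage from a group to
graded linear data is in the spirit of the work of Golubchik and
Mikhalev~\cite{GoMi} and Zelmanov~\cite{Ze} on unitary groups over
associative rings.

\medskip
\noindent\textbf{Main results.}
We reprove the three main theorems of~\cite{BM:2D}. Every automorphism of
the adjoint elementary group is a product of a strictly inner and a ring
automorphism (Theorem~\ref{MT1}). For other weight lattices a diagonal
factor is added (Theorem~\ref{MT2}), and for the full groups also a central
one (Theorem~\ref{MT3}). The involution of the ring may be trivial on the
residue field, or even on the ring.

Apart from basic properties of Chevalley groups, the only result we quote
is the classical case of a field (Theorem~\ref{thm:field}), which is also
an input to~\cite{BM:2D}. In particular, we do not need the classification
of normal subgroups from~\cite{GaMa}.

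\medskip
\noindent\textbf{Main ideas of the proof.}
The natural module is an orthogonal sum of planes $B_1,\dots,B_\ell$, the
joint eigenspaces of the involutions $h_{[\alpha]}(-1)$. The images of
these involutions define new planes $B'_1,\dots,B'_\ell$. The Cayley
transform of a root element is a skew operator that interchanges two
planes $B_r$, $B_s$ and kills the others. The Cayley transform of its
image does the same with $B'_r$, $B'_s$ (Lemma~\ref{lem:support}).

Now consider the commuting root elements attached to one isotropic basis
vector of $B_r$. Their images give one submodule of $B'_r$ for each
$s\ne r$, and commutativity makes these submodules pairwise orthogonal.
There are at least three of them, and each is nonzero modulo the radical.
In a plane, this forces them to be one and the same isotropic line
(Lemma~\ref{lem:lines}). An elementary transformation moves the lines so
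obtained to the coordinate lines, and after that every root subgroup is
preserved.

Lemmas~\ref{lem:support} and~\ref{lem:lines} are the contribution of this
paper. The initial reduction modulo the radical, the use of the
$h_{[\alpha]}(-1)$, the recovery of the multiplication from two commutator
relations, and the passage to other lattices follow the plan
of~\cite{BM:2A,BM:2D}. We include proofs of these steps as well.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:group} describes the groups and states the theorems.
Section~\ref{sec:reduction} passes to the residue field.
Section~\ref{sec:h} constructs the planes $B'_r$, and Section~\ref{sec:x}
determines the images of the root elements and finishes the proofs.


\section{The Orthogonal Model and the Main Theorems}\label{sec:group}

Let $R$ be a commutative local ring with $1/2$, with maximal ideal $J$ and
residue field $k$. Reduction modulo $J$ is denoted by $q$. Let
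$\theta\colon t\mapsto\bar t$ be an automorphism of $R$ with
$\theta^2=\mathrm{id}$. Then $R=R_\theta\oplus R_\theta^-$, where $\theta$
acts as $1$ on $R_\theta$ and as $-1$ on $R_\theta^-$. Fix $\ell\geq4$ and
put
\[
    I=\{\pm1,\dots,\pm(\ell-1)\}.
\]

\subsection{The quadratic module}

Let $V$ be the free $R$-module with basis $e_{\pm1},\dots,e_{\pm\ell}$ and
symmetric bilinear form $(e_i,e_j)=\delta_{i,-j}$. It is the orthogonal sum
of the planes
\[
    B_r=Re_r\oplus Re_{-r}\qquad(1\leq r\leq\ell).
\]
A vector $v$ is \emph{unimodular} if $q(v)\ne0$. A \emph{line} is a
submodule generated by a unimodular vector; it is then generated by each of
its unimodular vectors.

Let $\sigma$ be the $\theta$-semilinear involution of $V$ that fixes $e_i$
for $i\in I$ and interchanges $e_\ell$ and $e_{-\ell}$. We have
$(\sigma u,\sigma v)=\overline{(u,v)}$, and the fixed vectors form the
$R_\theta$-module
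\[
    M=\bigoplus_{i\in I}R_\theta e_i\oplus z(R),
    \qquad z(t)=\bar t e_\ell+te_{-\ell}.
\]

A \emph{similitude} is an element $g\in\mathrm{GL}(V)$ with
$(gu,gv)=\lambda(u,v)$ for a unit $\lambda$, its \emph{multiplier}. It is
\emph{proper} if $\det g=\lambda^\ell$. We use the usual model of
$G_{\ad}(D_\ell,R)$ over a local ring, as in~\cite[Section~2]{BM:2D}. Its
elements are the classes $[g]$ of proper similitudes modulo scalars, and
the diagonal ones form the standard torus. The twisted group
$G_{\ad,\sigma}(D_\ell,R)$ consists of the classes with
$[\sigma g\sigma]=[g]$.

\subsection{Root elements and involutions}\label{subsec:roots}

For $u,w\in V$, define the skew operator $u\wedge w$ by
$v\mapsto(w,v)u-(u,v)w$. If $(u,u)=(u,w)=0$, then $X=u\wedge w$ satisfies
$X^3=0$, and $T(u,w)=1+X+X^2/2$ is an isometry, the Eichler
transformation (see~\cite{HO}):
\begin{equation}\label{eq:T}
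    T(u,w)v=v+(w,v)u-(u,v)w-\tfrac12(w,w)(u,v)u.
\end{equation}
If $g$ is a similitude with multiplier $\lambda$, then
\begin{equation}\label{eq:rules}
    T(u,w)T(u,w')=T(u,w+w'),
    \qquad
    gT(u,w)g^{-1}=T(gu,\lambda^{-1}gw).
\end{equation}

Up to the choice of parameters, the long and short root elements
$x_{[\alpha]}(t)$ of type ${}^2D_\ell$ are
\[
    T(e_i,ae_j)\quad\text{and}\quad T(e_i,z(t))
    \qquad(i,j\in I,\ j\ne\pm i,\ a\in R_\theta,\ t\in R).
\]
They commute with $\sigma$. Let $E$ be the group they generate. Its image
$\PE$ modulo scalars is the adjoint elementary group
$E'_{\ad,\sigma}(D_\ell,R)$. The group $E$ is also generated by the abelian
subgroups
\[
    U_i=\{T(e_i,w)\mid w\in M,\ (e_i,w)=0\}\qquad(i\in I).
\]
Each element of $U_i$ equals $T(e_i,w)$ for a unique
$w\in M\cap B_{|i|}^\perp$. We call $T(e_i,w)$ \emph{basic of type $(r,s)$}
if $|i|=r$ and $w\in M\cap B_s$, where $s\ne r$. All root elements are
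basic.

For $r<s<\ell$, the elements $T(e_r,e_{-s})$ and $T(e_s,e_{-r})$ act on
$Re_r\oplus Re_s$ as the usual generators of $\mathrm{SL}_2(\mathbb Z)$, and
dually on $Re_{-r}\oplus Re_{-s}$. Hence $E$ contains the involution equal
to $-1$ on $B_r\oplus B_s$ and to $1$ on the other planes. These are the
elements $h_{[\alpha]}(-1)$ for long roots. They generate an elementary
abelian $2$-group $H$, which acts on $B_r$ by a character
$\chi_r\colon H\to\{\pm1\}$. Since $\ell-1\geq3$, \emph{the characters
$\chi_1,\dots,\chi_\ell$ are pairwise distinct}. By~\eqref{eq:rules}, a basic
element $x$ of type $(r,s)$ satisfies
\begin{equation}\label{eq:hx}
    hxh^{-1}=x^{\chi_r(h)\chi_s(h)}\qquad(h\in H).
\end{equation}
In particular, $T(e_i,w)=[T(e_i,w/2),h]$ when $\chi_r(h)\ne\chi_s(h)$, so
$E$ is perfect.

\subsection{Isotropic frames}

An \emph{isotropic frame} is a family of $\sigma$-stable lines $L_i$,
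$i\in I$, such that $(L_i,L_{-i})=R$ and $(L_i,L_j)=0$ for $j\ne-i$. The
lines $Re_i$ are an example. The following is the usual transitivity
argument for Eichler transformations.

\begin{lemma}\label{lem:frames}
\leavevmode
\begin{enumerate}[\upshape(a)]
    \item Let $i\in I$ and $u\in M$, with $(u,u)=0$ and
    $(u,e_i)\in R^\times$. Then $xu\in R_\theta^\times e_{-i}$ for some
    $x\in U_i$.
    \item For every isotropic frame $(L_i)$ there is $g\in E$ with
    $gL_i=Re_i$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After division by $(u,e_i)\in R_\theta^\times$, we have
$u=e_{-i}+w+ae_i$ with $w\in M\cap B_{|i|}^\perp$. Isotropy gives
$a=-\frac12(w,w)$, so $u=T(e_i,-w)e_{-i}$.

(b) First, each $L_i$ has a generator $u_i\in M$. Indeed, let $L_i=Ru$ and
$\sigma u=cu$. The vectors $tu+\sigma(tu)=(t+c\bar t)u$ lie in $M$. If none
of them is unimodular, then $q(c)=-1$ and $\theta$ is trivial on $k$. In
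that case $q(u)$ is a nonzero multiple of $e_\ell-e_{-\ell}$, contrary to
$(u,u)=0$.

The vectors $T(e_1,w)e_{-1}=e_{-1}-w-\frac12(w,w)e_1$, with
$w\in M\cap B_1^\perp$, span $M$ over $R_\theta$: use $0$, the pairs
$\pm w$, and $z(1)$. As $(u_1,u_{-1})$ is a unit, one of these vectors has
unit product with $u_1$. So, after applying an element of $U_1$ to the
frame, we may assume that $(u_1,e_{-1})$ is a unit. By~(a), an element of
$U_{-1}$ moves $L_1$ to $Re_1$. By~(a) again, an element of $U_1$ then moves
$L_{-1}$ to $Re_{-1}$, and it fixes $e_1$. The other lines now lie in
$B_1^\perp$. Repeat the argument inside $B_1^\perp$ for $L_{\pm2}$, and so
on.
\end{proof}

\subsection{The main theorems}

Let $\pi$ be a representation whose weight lattice is invariant under the
diagram involution $\rho$. Write $G_\pi=G_{\pi,\sigma}(D_\ell,R)$ for the
fixed subgroup of $\rho\theta$ in the Chevalley group $G_\pi(D_\ell,R)$, and
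$E_\pi=E'_{\pi,\sigma}(D_\ell,R)$ for the subgroup generated by the root
elements $x_{[\alpha]}(t)$.

The standard automorphisms of these groups are composed of the following
ones. A \emph{strictly inner} automorphism is the conjugation $i_g$ by an
element $g\in G_\pi$. A \emph{diagonal} automorphism is the canonical action
of a $\sigma$-fixed element of the standard torus of $G_{\ad}(D_\ell,R)$. A
\emph{ring} automorphism is the entrywise action of an automorphism of $R$
that commutes with $\theta$. A \emph{central} automorphism is one that is
trivial modulo the centre.

\begin{thm}\label{MT1}
Each automorphism of $E'_{\ad,\sigma}(D_\ell,R)$ equals $i_g\circ\mu$ for
some $g\in G_{\ad,\sigma}(D_\ell,R)$ and some ring automorphism $\mu$. One
can take for $g$ the product of an elementary element and a $\sigma$-fixed
element of the standard torus.
\end{thm}

\begin{thm}\label{MT2}
Each automorphism of $E'_{\pi,\sigma}(D_\ell,R)$ is a product of a strictly
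inner, a diagonal and a ring automorphism.
\end{thm}

\begin{thm}\label{MT3}
Each automorphism of $G_{\pi,\sigma}(D_\ell,R)$ is a product of a strictly
inner, a diagonal, a ring and a central automorphism. For $\pi=\ad$, the
strictly inner and ring factors suffice.
\end{thm}


\section{Reduction of the Adjoint Theorem}\label{sec:reduction}

\subsection{Passing to the residue field}

Let $\PE_k$ be the image of $E$ in $\mathrm{PGL}(V/JV)$. Every
$\theta$-fixed element of $k$ lifts to $R_\theta$ by averaging, so $\PE_k$ is
the group $\PE$ of the field $k$. If $\theta$ is nontrivial on $k$, this is
the adjoint elementary group of type ${}^2D_\ell$. Otherwise $q(E)$ fixes
$e_\ell-e_{-\ell}$ and acts on its orthogonal complement as the adjoint
elementary group of type $B_{\ell-1}$, and $\PE_k\cong q(E)$.

\begin{thm}[Chevalley, Steinberg, Borel--Tits]\label{thm:field}
Let $\ell\geq4$. Over a field of characteristic different from $2$, the
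adjoint elementary groups of types ${}^2D_\ell$ and $B_{\ell-1}$ are simple,
and each of their automorphisms is a product of inner, diagonal and field
automorphisms.
\end{thm}

For simplicity, see~\cite[Theorems~5 and~34]{St:lect}. The automorphisms are
determined in~\cite{St:aut} for finite fields and in~\cite[\S8]{BT} for
infinite ones. No graph factor appears: the only diagram symmetries of
$D_\ell$ commuting with $\rho$ are $1$ and $\rho$, even for $\ell=4$, and
$\rho$ acts on the twisted group as $\theta$.

It follows that each automorphism of $\PE_k$ is conjugation by a
\emph{semisimilitude} of $V/JV$, that is, by a similitude composed with the
coordinatewise action of an automorphism of $k$. This is all we shall use
about it.

The proof of the next lemma is a version of Iwasawa's argument~\cite{Iw}.

\begin{lemma}\label{lem:normal}
The kernel of $\PE\to\PE_k$ contains every proper normal subgroup of $\PE$.
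Hence it is characteristic.
\end{lemma}

\begin{proof}
Let $N$ be a normal subgroup of $E$ with nontrivial image in $\PE_k$. We
show that $N=E$. By simplicity, $N$ maps onto $\PE_k$. Let $j\in I$.
Lemma~\ref{lem:frames}(b), applied to a reindexing of the frame $(Re_i)$,
gives an element of $E$ moving $Re_j$ to $Re_{-1}$. Hence some $g\in N$ has
$(ge_j,e_1)\in R^\times$. By Lemma~\ref{lem:frames}(a)
and~\eqref{eq:rules}, an element of the subgroup $U_1N$ conjugates $U_j$ to
$U_{-1}$. For $j=1$ this gives $U_{-1}\subseteq U_1N$, and then
$U_j\subseteq U_1N$ for all $j$. So $E=U_1N$, and the perfect group $E/N$ is
abelian, hence trivial.
\end{proof}

\subsection{Matrix representatives}

Fix an automorphism $\varphi$ of $\PE$. By Lemma~\ref{lem:normal} it induces
an automorphism of $\PE_k$, which is conjugation by a semisimilitude
$\gamma$.

The only scalar isometries, over $R$ or over $k$, are $\pm1$. Thus for
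$x\in E$ the class $\varphi([x])$ contains exactly two isometries $\pm y$,
with $y\in E$, and their reductions are $\pm\gamma q(x)\gamma^{-1}$. Let
$\psi(x)$ be the one for which
\begin{equation}\label{eq:psi}
    q(\psi(x))=\gamma\,q(x)\,\gamma^{-1}.
\end{equation}
By uniqueness, $\psi$ is a homomorphism. Its values are isometries that
commute with $\sigma$.

Theorem~\ref{MT1} is now proved in three steps.

\medskip
\noindent\textbf{Step 1.}
Decompose $V$ into planes under $\psi(H)$ (Section~\ref{sec:h}).

\noindent\textbf{Step 2.}
Show that, after conjugation by an element of $E$, the map $\psi$ sends each
root subgroup into itself
(Subsections~\ref{subsec:cayley}--\ref{subsec:param}).

\noindent\textbf{Step 3.}
Show that, after a diagonal conjugation, $\psi$ is a ring automorphism
(Subsection~\ref{subsec:ring}).


\section{The Images of the Involutions
\texorpdfstring{$h_{[\alpha]}(-1)$}{h(-1)}}\label{sec:h}

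For a character $\chi\colon H\to\{\pm1\}$, put
\[
    V_\chi=\{v\in V\mid\psi(h)v=\chi(h)v\text{ for all }h\in H\},
    \qquad B'_r=V_{\chi_r}.
\]

\begin{lemma}\label{lem:planes}
The module $V$ is the orthogonal sum of $B'_1,\dots,B'_\ell$, and all other
$V_\chi$ are zero. Each $B'_r$ is $\sigma$-stable, nondegenerate and free of
rank $2$, and $q(B'_r)=\gamma\,q(B_r)$.
\end{lemma}

\begin{proof}
The projections $|H|^{-1}\sum_h\chi(h)\psi(h)$ onto the $V_\chi$ are
self-adjoint, commute with $\sigma$, annihilate one another and add up to
$1$. So $V$ is the orthogonal sum of the $V_\chi$, which are $\sigma$-stable
and nondegenerate. They are free because $R$ is local. By~\eqref{eq:psi},
$q(V_\chi)$ is the image under $\gamma$ of the $\chi$-eigenspace of $H$ in
$V/JV$. This determines the ranks.
\end{proof}


\section{The Images of the Root Elements
\texorpdfstring{$x_{[\alpha]}(t)$}{x(t)}}\label{sec:x}

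\subsection{The Cayley transform}\label{subsec:cayley}

If $x\in\mathrm{GL}(V)$ is unipotent modulo $J$, then $x+1$ is invertible,
and we put
\[
    C(x)=2(x-1)(x+1)^{-1}=2-4(x+1)^{-1}.
\]
The map $C$ is injective, respects conjugation and satisfies
$C(x^{-1})=-C(x)$. Commuting elements have commuting transforms. If $x$ is
an isometry, its adjoint is $x^{-1}$, so $C(x)$ is skew. Finally,
\[
    C(T(u,w))=u\wedge w,
\]
since $X=u\wedge w$ satisfies $X(2+X+X^2/2)=2(X+X^2/2)$.

For a basic element $x=T(e_i,w)$ of type $(r,s)$, write
\[
    X=C(x)=e_i\wedge w,\qquad X'=C(\psi(x)).
\]
By~\eqref{eq:psi}, $X'$ is defined and
\begin{equation}\label{eq:Xred}
    q(X')=\gamma\,q(X)\,\gamma^{-1}.
\end{equation}
The operator $X'$ is skew and commutes with $\sigma$. Relation~\eqref{eq:hx}
becomes $\psi(h)X'\psi(h)^{-1}=\chi_r(h)\chi_s(h)X'$, whence
\begin{equation}\label{eq:grading}
    X'V_\chi\subseteq V_{\chi\chi_r\chi_s}.
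\end{equation}
In particular, $X'$ \emph{interchanges} $B'_r$ and $B'_s$, meaning that it
maps each into the other. The two maps between these planes are negative
adjoints of one another, so either determines the other.

\begin{lemma}\label{lem:support}
If $x$ is basic of type $(r,s)$, then $X'B'_p=0$ for all $p\ne r,s$.
\end{lemma}

\begin{proof}
By~\eqref{eq:grading} and Lemma~\ref{lem:planes}, there is nothing to prove
unless $\chi_p\chi_r\chi_s=\chi_m$ for some $m$. Then $m\notin\{p,r,s\}$,
because the characters are distinct, and $X'$ interchanges $B'_p$ and
$B'_m$. It is enough to show that $X'$ kills one of these two planes, so by
symmetry we may assume $p\ne\ell$.

Put $v=e_m+e_{-m}\in M$, $Y=e_p\wedge v$ and $Z=e_{-p}\wedge v$. The
operator $YZ-ZY$ sends $e_{\pm p}$ to $\mp2e_{\pm p}$ and kills $B_m$. The
operator $D=Y'Z'-Z'Y'$ preserves $B'_p$ and $B'_m$, since $Y'$ and $Z'$
interchange them. Choose bases of these planes. By~\eqref{eq:Xred}, the
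matrix $D_p$ of $D$ on $B'_p$ is invertible, and its matrix $D_m$ on $B'_m$
has entries in $J$.

The indices $r,s,p,m$ are distinct, so $x$ commutes with $T(e_{\pm p},v)$.
Hence $X'$ commutes with $D$, and the matrix $A$ of $X'\colon B'_p\to B'_m$
satisfies $A=D_mAD_p^{-1}$. The ideal $\mathfrak a$ generated by the entries
of $A$ is therefore contained in $J\mathfrak a$. By Nakayama's lemma,
$A=0$.
\end{proof}

\subsection{The isotropic lines}

Let $i\in I$ and $r=|i|$. For $s\in\{1,\dots,\ell\}\setminus\{r\}$, put
\[
    L_{i,s}=\sum_{w\in M\cap B_s}(e_i\wedge w)'B'_s\ \subseteq\ B'_r.
\]

\begin{lemma}\label{lem:lines}
The module $L_{i,s}$ is a line $L_i$ that does not depend on $s$. The lines
$L_i$, $i\in I$, form an isotropic frame.
\end{lemma}

\begin{proof}
We have $(e_i\wedge w)B_s\subseteq Re_i$, with equality for $w=e_s+e_{-s}$.
So~\eqref{eq:Xred} gives $q(L_{i,s})=\gamma(ke_i)$, and $L_{i,s}$ contains a
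unimodular vector.

Let $s,p,r$ be distinct, and let $X=e_i\wedge w$ and $Y=e_i\wedge w'$, with
$w\in M\cap B_s$ and $w'\in M\cap B_p$. As $U_i$ is abelian, $X'$ commutes
with $Y'$. For $u\in B'_s$ and $v\in B'_p$, Lemma~\ref{lem:support} gives
$X'v=0$, and therefore
\[
    (X'u,Y'v)=-(u,X'Y'v)=-(u,Y'X'v)=0.
\]
Thus the modules $L_{i,s}$, $s\ne r$, are pairwise orthogonal.

There are $\ell-1\geq3$ of them. Given two, choose a unimodular vector in a
third. Its orthogonal complement in the nondegenerate plane $B'_r$ is a line.
Both given modules lie in this line and contain a unimodular vector, so both
are equal to it. Hence all $L_{i,s}$ are the same line $L_i$, and
$(L_i,L_i)=0$.

The line $L_i$ is $\sigma$-stable by its definition. Reduction modulo $J$
shows that $B'_r=L_r\oplus L_{-r}$, so $(L_r,L_{-r})=R$ by nondegeneracy.
Lines in different planes are orthogonal.
\end{proof}

\subsection{The parameter maps}\label{subsec:param}

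By Lemma~\ref{lem:frames}(b), there is $g\in E$ with $gL_i=Re_i$ for all
$i\in I$. Replace $\varphi$, $\psi$, $\gamma$ by $i_{[g]}\circ\varphi$,
$i_g\circ\psi$, $q(g)\gamma$. Now $L_i=Re_i$. Hence $B'_r=B_r$ for $r<\ell$
and, taking orthogonal complements, also for $r=\ell$.

Let $x=T(e_i,w)$ be basic of type $(r,s)$, and put
$w'=-X'e_{-i}\in M\cap B_s$. For $v\in B_s$ we have $X'v\in Re_i$, so
\[
    X'v=(X'v,e_{-i})e_i=(w',v)e_i.
\]
Thus the skew operators $X'$ and $e_i\wedge w'$ agree on $B_s$. Both
interchange $B_r$ and $B_s$ and kill the other planes, so they are equal.
Since $C$ is injective,
\[
    \psi(T(e_i,w))=T(e_i,w').
\]
If $w=ae_j$ with $j\in I$, then $x=T(e_j,-ae_i)$ as well, so
$w'\in X'B_r\subseteq L_j=Re_j$. Consequently there are maps
$\eta_{i,j}\colon R_\theta\to R_\theta$ and $\mu_i\colon R\to R$ such that
\begin{equation}\label{eq:param}
    \psi(T(e_i,ae_j))=T(e_i,\eta_{i,j}(a)e_j),
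    \qquad
    \psi(T(e_i,z(t)))=T(e_i,z(\mu_i(t))).
\end{equation}
These maps are additive by~\eqref{eq:rules}. Each $\mu_i(1)$ is a unit,
because $(e_i\wedge z(1))'$ is nonzero modulo $J$ by~\eqref{eq:Xred}. This
completes Step~2.

\subsection{The ring automorphism}\label{subsec:ring}

Let $i,j\in I$ with $j\ne\pm i$, and let $a\in R_\theta$ and $b,t\in R$. The
element $y=T(e_j,z(t))$ fixes $e_i$, so $yT(e_i,v)y^{-1}=T(e_i,yv)$.
By~\eqref{eq:T},
\[
    y(ae_{-j})=ae_{-j}-z(at)-at\bar te_j,
    \qquad
    yz(b)=z(b)+(b\bar t+\bar bt)e_j.
\]
Apply $\psi$ to the conjugation formula. Comparing the $B_\ell$-components
for $v=ae_{-j}$, and the $e_j$-components for $v=z(b)$, we get
\begin{align}
    \mu_i(at)&=\eta_{i,-j}(a)\,\mu_j(t),\label{eq:one}\\
    \eta_{i,j}(b\bar t+\bar bt)
    &=\mu_i(b)\,\overline{\mu_j(t)}+\overline{\mu_i(b)}\,\mu_j(t).
    \label{eq:two}
\end{align}

We first arrange that $\mu_i(1)=1$ for all $i$. Put $c=\mu_1(1)$ and
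$d_r=c/\mu_r(1)$ for $1\leq r<\ell$. By~\eqref{eq:one} with $a=t=1$, each
$d_r$ lies in $R_\theta^\times$. Hence the diagonal map
\[
    d\colon\quad e_r\mapsto d_re_r,\quad
    e_{-r}\mapsto c\bar c\,d_r^{-1}e_{-r},\quad
    e_\ell\mapsto ce_\ell,\quad
    e_{-\ell}\mapsto\bar ce_{-\ell}
\]
is a proper similitude with multiplier $c\bar c$ that commutes with
$\sigma$. By~\eqref{eq:rules}, it normalizes each root subgroup and
conjugates $T(e_r,z(t))$ to $T(e_r,z(d_rt/c))$. Replacing $\varphi$ and
$\psi$ by $i_{[d]}\circ\varphi$ and $i_d\circ\psi$, we obtain $\mu_i(1)=1$
for $i>0$. For distinct $i,j>0$, equation~\eqref{eq:two} then gives
$\eta_{i,j}(1)=1$, and~\eqref{eq:one}, with $-j$ in place of $j$, gives
$\mu_{-j}(1)=1$.

Now~\eqref{eq:one} with $t=1$ shows that every $\eta_{i,j}$ is the
restriction of $\mu_i$. With $a=1$, it shows that $\mu_i=\mu_j$ for
$j\ne\pm i$. So all the $\mu_i$ are one additive map $\mu$, and
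\[
    \mu(1)=1,\qquad
    \mu(at)=\mu(a)\mu(t)\quad(a\in R_\theta,\ t\in R).
\]
Equation~\eqref{eq:two} with $t=1$ gives $\mu(\bar b)=\overline{\mu(b)}$. For
$b,t\in R_\theta^-$ it therefore reads $-2\mu(bt)=-2\mu(b)\mu(t)$. As
$R=R_\theta\oplus R_\theta^-$, the map $\mu$ is a ring endomorphism that
commutes with $\theta$. By~\eqref{eq:param}, $\psi$ is the entrywise action
of $\mu$ on the root elements, and hence on $E$.

If $\mu(t)=0$, then $\varphi$ kills $[T(e_1,z(t))]$, so $t=0$. For any
$t\in R$, surjectivity of $\varphi$ puts one of the matrices
$\pm T(e_1,z(t))$ in $\psi(E)$. Its entries then lie in $\mu(R)$, so
$t\in\mu(R)$. Thus $\mu$ is bijective. The original automorphism is
\[
    \varphi=i_{[g^{-1}]}\circ i_{[d^{-1}]}\circ\mu,
\]
and Theorem~\ref{MT1} is proved.\qed

\subsection{Other lattices and the full groups}

Let $\delta\colon G_\pi(D_\ell,R)\to G_{\ad}(D_\ell,R)$ be the map induced by
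the central isogeny. Its kernel is central, and the preimage of the standard
torus is the standard torus. It respects the twisting, the root elements and
the actions of the adjoint group and of ring automorphisms. In particular,
$\delta(E_\pi)=\PE$. The facts in the next lemma are known
(see~\cite{BM:2A,GaMa}); here they follow quickly from
Lemma~\ref{lem:frames}.

\begin{lemma}\label{lem:structure}
\leavevmode
\begin{enumerate}[\upshape(a)]
    \item $E_\pi=[E_\pi,E_\pi]=[G_\pi,G_\pi]$.
    \item The centralizer of $\PE$ in $G_{\ad}(D_\ell,R)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Note first that a proper similitude preserving all lines $Re_i$, $i\in I$,
is diagonal. Indeed, let $\lambda$ be its multiplier. It preserves every
$B_r$ and has determinant $\lambda$ on $B_r$ for $r<\ell$, hence also on
$B_\ell$. Its matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $B_\ell$
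satisfies $ac=bd=0$ and $ad+bc=\lambda=ad-bc$. So $ad$ is a unit and
$b=c=0$.

(a) Preimages in $E_\pi$ of elements of $H$ lie in the torus, so they act on
root elements by the signs in~\eqref{eq:hx}. As in
Subsection~\ref{subsec:roots}, it follows that $E_\pi$ is perfect. If
$g\in G_\pi$ and $\delta(g)=[A]$, the lines $RAe_i$, $i\in I$, form an
isotropic frame. By Lemma~\ref{lem:frames}(b) and the first paragraph, $xg$
lies in the torus for some $x\in E_\pi$. The $\sigma$-fixed torus elements
commute with one another and normalize each root subgroup. Hence $E_\pi$ is
normal in $G_\pi$, with abelian quotient.

(b) Let $[A]$ centralize $\PE$. Then $x\mapsto AxA^{-1}x^{-1}$ is a
homomorphism from $E$ to the scalars, and it is trivial because $E$ is
perfect. So $A$ commutes with the root elements and with their Cayley
transforms. It preserves the images $Re_i+Re_j$ of the operators
$e_i\wedge e_j$, hence the lines $Re_i$, $i\in I$. Thus $A$ is diagonal. It
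commutes with $e_i\wedge z(1)$, which sends both $e_\ell$ and $e_{-\ell}$ to
$e_i$. So $A$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
By Lemma~\ref{lem:structure}(b), the kernel of $E_\pi\to\PE$ is the centre
of $E_\pi$. An automorphism of $E_\pi$ therefore induces one of $\PE$. By
Theorem~\ref{MT1}, the latter is composed of conjugation by an element of
$\PE$, a diagonal automorphism and a ring automorphism. Each factor is
induced by an automorphism of $G_\pi$ of the same kind, which preserves
$E_\pi$. Dividing by these, we obtain an automorphism of $E_\pi$ that is
trivial modulo the centre. It fixes all commutators, so it is the identity
by Lemma~\ref{lem:structure}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT3}]
An automorphism $\varphi$ of $G_\pi$ preserves $E_\pi=[G_\pi,G_\pi]$. By
Theorem~\ref{MT2}, we may assume that it is the identity on $E_\pi$. Then,
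for $g\in G_\pi$, the elements $g$ and $\varphi(g)$ induce the same
conjugation on $E_\pi$. By Lemma~\ref{lem:structure}(b), $g^{-1}\varphi(g)$
lies in $\ker\delta$, so $\varphi$ is central. For $\pi=\ad$ this kernel is
trivial, and diagonal automorphisms are strictly inner.
\end{proof}


\end{document}
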